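\documentclass[twoside]{article}

\usepackage[margin=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proten}{{\widehat{\otimes}}}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\large
\title{A Short Proof of Daws's Theorem on Operator Biprojectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws proved that a compact quantum group is of Kac type whenever the product of its
convolution algebra has a contractive, or completely positive, bimodule splitting.
Both his proof and that of the later, stronger theorem of Caspers, Lee and Ricard
start by classifying the possible splittings.  We prove Daws's theorem with no such
classification, no cb-norm estimates and no modular theory: it is enough to apply
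the adjoint of the splitting to one elementary matrix identity.
\end{abstract}

\section{Introduction}

Biprojectivity of a Banach algebra asks that its product, viewed as a map on the
projective tensor square, should split as a map of bimodules.  Among group algebras
$L^1(G)$ this singles out the compact groups, \cite[Chapter~IV]{hel}.  The operator
space version of the condition singles out, among Fourier algebras $A(G)$, the
discrete groups, \cite{wood}.

Both are examples of convolution algebras of locally compact quantum groups.  In that
generality operator biprojectivity forces compactness, \cite{aristov}, and it holds
for compact Kac algebras, \cite{aristov,RX}.  Daws showed in \cite[Theorem~3.4]{daws}
that a contractive or completely positive splitting can exist only in the Kac case.
Caspers, Lee and Ricard, \cite[Theorem~1.1]{CLR}, later reached the same conclusion
for any completely bounded splitting, and even under the hypothesis of operator
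biflatness.

These two proofs share a first step, \cite[Proposition~3.2]{daws}, which describes
the adjoint $\theta$ of a splitting on every tensor product of two matrix
coefficients, in terms of a family of unknown matrices $X^\alpha$.  Daws then uses
Tomiyama's theorem to calculate $X^\alpha$ in two ways, and compares the answers.
Caspers, Lee and Ricard instead bound $X^\alpha$ using row and column operator
spaces, and finish by taking tensor powers.  For a complete contraction the tensor
powers can be omitted, but the classification and the estimates remain.

In this note we prove Daws's theorem in full while bypassing that first step
altogether.  We need only the values of $\theta$ at $a\otimes 1$ and $1\otimes a$,
which are immediate from invariance of the Haar state, and the identity
\[ vBv^* = (vw)(w^*Bw)(vw)^*, \]
valid for any unitary $w$.  We keep two of Daws's ideas: the appeal to Tomiyama's
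theorem, and the aim of showing that each of Woronowicz's $F$-matrices is its own
inverse.  Our argument does use contractivity, so it does not reprove the stronger
theorem of \cite{CLR}.

Our notation is that of \cite{daws}.  Thus $\proten$ and $\vnten$ are the operator
space projective and the von Neumann algebra tensor products, for which see \cite{ER}.

\section{Compact quantum groups}

Everything in this section is standard; see \cite{woro1,woro2} or the book \cite{timm}.
Throughout, $(A,\Delta)$ is a reduced compact quantum group with Haar state $\varphi$,
and $M$ is the von Neumann algebra which $A$ generates in the GNS representation of
$\varphi$.  The coproduct extends to an injective normal unital $*$-homomorphism
$\Delta:M\rightarrow M\vnten M$, and $\varphi$ extends to a faithful normal state with
\begin{equation}\label{eq:haar}
(\varphi\otimes\id)\Delta(a) = (\id\otimes\varphi)\Delta(a) = \varphi(a)1
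\qquad (a\in M).
\end{equation}
The \emph{convolution algebra} is the predual $M_*$, with the product
$\Delta_*:M_*\proten M_*\rightarrow M_*$ given by $\omega*\tau=(\omega\otimes\tau)\Delta$.

A \emph{unitary corepresentation} is a unitary $u\in\mathbb M_n(A)$ with
$\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$.  Choose one irreducible unitary
corepresentation $u^\alpha$ from each equivalence class.  The entries $u^\alpha_{ij}$
span a dense $*$-subalgebra of $A$.  Woronowicz's orthogonality relations provide
positive invertible scalar matrices $F^\alpha$ for which
\begin{equation}\label{eq:orth}
\varphi\big( u^\alpha_{ij} (u^\beta_{kl})^* \big)
= \delta_{\alpha\beta}\delta_{ik} \frac{F^\alpha_{lj}}{\Tr F^\alpha}, \qquad
\varphi\big( (u^\alpha_{ij})^* u^\beta_{kl} \big)
= \delta_{\alpha\beta}\delta_{jl} \frac{((F^\alpha)^{-1})_{ki}}{\Tr F^\alpha}.
\end{equation}

\emph{We always apply linear maps to matrices entry by entry.}  Let $u=u^\alpha$ and
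$F=F^\alpha$, and let $B$ be a scalar matrix of the same size.  With $\beta=\alpha$,
multiply the first relation by $B_{jl}$ and sum over $j,l$, and multiply the second
by $B_{ik}$ and sum over $i,k$.  This gives the familiar matrix form
\begin{equation}\label{eq:avg}
\varphi(uBu^*) = \frac{\Tr(FB)}{\Tr F}\, I, \qquad
\varphi(u^*Bu) = \frac{\Tr(F^{-1}B)}{\Tr F}\, I.
\end{equation}

Finally, $(M,\Delta)$ is a \emph{Kac algebra} exactly when $\varphi$ is a trace; see
\cite[Theorem~1.5]{woro1} and \cite[Section~6.2]{ES}.  This is the case if every
$F^\alpha=I$.  Indeed, (\ref{eq:orth}) then gives $\varphi(ab^*)=\varphi(b^*a)$ for
any two of the entries $a,b$, and so for all $a,b\in M$ by density and normality.

\section{Biprojectivity}

Regard $M_*\proten M_*$ as an $M_*$-bimodule, with the left action by convolution on
the first factor and the right action by convolution on the second.  As in \cite{daws},
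a \emph{splitting morphism} is a completely bounded bimodule map
$\theta_*:M_*\rightarrow M_*\proten M_*$ with $\Delta_*\theta_*=\id$, and $M_*$ is
\emph{operator biprojective} when one exists.  We write $\theta:M\vnten M\rightarrow M$
for the adjoint of $\theta_*$.  Then $\theta\Delta=\id$, and in particular $\theta(1)=1$.

\begin{lemma}\label{legs}
If $\theta_*$ is a splitting morphism, then
$\theta(a\otimes 1)=\theta(1\otimes a)=\varphi(a)1$ for all $a\in M$.
\end{lemma}
\begin{proof}
By (\ref{eq:haar}), left and right convolution by $\varphi$ on $M_*$ have the same
adjoint, namely $P:a\mapsto\varphi(a)1$.  As $\theta_*$ commutes with both actions of
$\varphi$, taking adjoints gives
\[ \theta(P\otimes\id) = P\theta = \theta(\id\otimes P). \]
Now evaluate the two outer maps at $a\otimes 1$ and at $1\otimes a$.
\end{proof}

The next two statements are \cite[Theorems~3.3 and~3.4]{daws}.  The new argument is
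the proof of the first.

\begin{theorem}\label{bimod}
Let $\theta_*$ be a splitting morphism for which
\begin{equation}\label{eq:bimod}
\theta\big(\Delta(a)\,x\,\Delta(b)\big) = a\,\theta(x)\,b
\qquad (a,b\in M,\ x\in M\vnten M).
\end{equation}
Then $\varphi$ is a trace, and $(M,\Delta)$ is a Kac algebra.
\end{theorem}
\begin{proof}
Fix $u=u^\alpha$ and $F=F^\alpha$.  The matrices $v=(u_{ij}\otimes 1)$ and
$w=(1\otimes u_{ij})$ are unitary, and $\Delta(u)=vw$.  So for any scalar matrix $B$,
\[ vBv^* = \Delta(u)\,(w^*Bw)\,\Delta(u^*). \]
Here $vBv^*$ has entries $(uBu^*)_{ij}\otimes 1$, and $w^*Bw$ has entries
$1\otimes(u^*Bu)_{ij}$.  Applying $\theta$, and using (\ref{eq:bimod}) and
Lemma~\ref{legs}, we get
\[ \varphi(uBu^*) = u\,\varphi(u^*Bu)\,u^*. \]
By (\ref{eq:avg}), and as $uu^*=I$, this says that $\Tr(FB)=\Tr(F^{-1}B)$.  As $B$ was
arbitrary, $F=F^{-1}$, and as $F$ is positive, $F=I$.  This holds for every $\alpha$,
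so $\varphi$ is a trace.
\end{proof}

We deduce the main theorem as Daws does, from two textbook facts about C$^*$-algebras.
A unital positive map is a contraction, \cite[Corollary~2.9]{paulsen}.  By Tomiyama's
theorem, a contractive linear projection $E$ onto a C$^*$-subalgebra $N$ satisfies
$E(axb)=aE(x)b$ whenever $a,b\in N$; see \cite{tom} or
\cite[Chapter~III, Theorem~3.4]{tak1}.

\begin{theorem}\label{main}
Let $\theta_*$ be a splitting morphism.  If $\theta$ is positive (in particular, if it
is completely positive), or if $\Delta\theta$ is a contraction, then $(M,\Delta)$ is
a Kac algebra.
\end{theorem}
\begin{proof}
As $\theta$ is unital, $\Delta\theta$ is a contraction under either hypothesis.
As $\theta\Delta=\id$, it is a projection onto $\Delta(M)$.  Tomiyama's theorem gives
$\Delta\theta(\Delta(a)x\Delta(b))=\Delta(a\theta(x)b)$, which is (\ref{eq:bimod})
because $\Delta$ is injective.  Now apply Theorem~\ref{bimod}.
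\end{proof}

Neither normality nor complete boundedness of $\theta$ plays any part here.  The same
proof works for any contractive left inverse of $\Delta$ which satisfies
$\theta(P\otimes\id)=\theta(\id\otimes P)$.

An expert might instead argue through modular theory: check that $\Delta\theta$
preserves $\varphi\otimes\varphi$, use Takesaki's theorem
\cite[Chapter~IX, Theorem~4.2]{tak2} to see that $\Delta(M)$ is invariant under the
modular group, and compare this with the formula for that group on matrix coefficients.
For a closely related characterisation of Kac type by expectations preserving the Haar
state, see Franz, Lee and Skalski, \cite[Proposition~3.5]{FLS}.  This route still needs
Tomiyama's theorem and the $F$-matrices, and in addition Tomita--Takesaki theory and
Woronowicz's identification of the modular group.  The matrix identity in the proof of
Theorem~\ref{bimod} replaces these additional ingredients.

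\section{Completely positive splittings}

The converse of Theorem~\ref{main} is known from \cite{aristov,RX}, and is reproved in
\cite[Theorem~4.2]{daws} by a dilation argument.  It is not needed above, but for
completeness we recall the standard construction by a conditional expectation.

\begin{theorem}
If $\varphi$ is a trace, then $M_*$ has a splitting morphism with completely positive
adjoint.
\end{theorem}
\begin{proof}
As $\varphi\otimes\varphi$ is a faithful normal tracial state, it is preserved by a
normal conditional expectation $E$ of $M\vnten M$ onto $\Delta(M)$, see
\cite[Chapter~V, Proposition~2.36]{tak1}.  Then $\theta=\Delta^{-1}E$ is a normal
completely positive left inverse of $\Delta$, which satisfies (\ref{eq:bimod}) and
$\varphi\theta=\varphi\otimes\varphi$.  For $a,b\in M$, by (\ref{eq:haar}),
\[ \varphi\big(\theta(a\otimes 1)b\big)
= (\varphi\otimes\varphi)\big((a\otimes 1)\Delta(b)\big) = \varphi(a)\varphi(b), \]
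so $\theta(a\otimes 1)=\varphi(a)1$ by faithfulness.

Given $\omega\in M_*$, let $R=(\id\otimes\omega)\Delta$ be the adjoint of right
convolution by $\omega$.  Coassociativity gives $(\id\otimes R)\Delta=\Delta R$.
Hence, for $x=(a\otimes 1)\Delta(b)$,
\[ \theta(\id\otimes R)(x) = \theta\big((a\otimes 1)\Delta(Rb)\big)
= \varphi(a)Rb = R\theta(x). \]
By the cancellation laws for $(A,\Delta)$, such $x$ span a weak$^*$-dense subspace of
$M\vnten M$.  So $\theta(\id\otimes R)=R\theta$, that is, the preadjoint $\theta_*$ is
a right module map.  The same argument with $1\otimes a$ and $(\omega\otimes\id)\Delta$
shows that it is a left module map.
\end{proof}

\begin{thebibliography}{99}
\normalsize

\bibitem{aristov} \textsc{O.\,Yu. Aristov},
  \emph{Amenability and compact type for Hopf--von Neumann algebras from the
  homological point of view},
  Contemp. Math. \textbf{363} (2004), 15--37.

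\bibitem{CLR} \textsc{M. Caspers, H.\,H. Lee and \'E. Ricard},
  \emph{Operator biflatness of the $L^1$-algebras of compact quantum groups},
  J. Reine Angew. Math. \textbf{700} (2015), 235--244; arXiv:1301.2069.

\bibitem{daws} \textsc{M. Daws},
  \emph{Operator biprojectivity of compact quantum groups},
  Proc. Amer. Math. Soc. \textbf{138} (2010), 1349--1359.
  Numbering as in arXiv:0905.1935.

\bibitem{ER} \textsc{E.\,G. Effros and Z.-J. Ruan},
  \emph{Operator spaces}, Oxford University Press, New York, 2000.

\bibitem{ES} \textsc{M. Enock and J.-M. Schwartz},
  \emph{Kac algebras and duality of locally compact groups},
  Springer-Verlag, Berlin, 1992.

\bibitem{FLS} \textsc{U. Franz, H.\,H. Lee and A. Skalski},
  \emph{Integration over the quantum diagonal subgroup and associated Fourier-like
  algebras}, arXiv:1605.02705 (2016).

\bibitem{hel} \textsc{A.\,Ya. Helemskii},
  \emph{The homology of Banach and topological algebras}, Kluwer, Dordrecht, 1989.

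\bibitem{paulsen} \textsc{V.\,I. Paulsen},
  \emph{Completely bounded maps and operator algebras},
  Cambridge University Press, Cambridge, 2002.

\bibitem{RX} \textsc{Z.-J. Ruan and G. Xu},
  \emph{Splitting properties of operator bimodules and operator amenability of Kac
  algebras}.  In \emph{Operator theory, operator algebras and related topics},
  193--216, Theta Found., Bucharest, 1997.

\bibitem{tak1} \textsc{M. Takesaki},
  \emph{Theory of operator algebras I}, Springer-Verlag, Berlin, 2002.

\bibitem{tak2} \textsc{M. Takesaki},
  \emph{Theory of operator algebras II}, Springer-Verlag, Berlin, 2003.

\bibitem{timm} \textsc{T. Timmermann},
  \emph{An invitation to quantum groups and duality},
  European Mathematical Society, Z\"urich, 2008.

\bibitem{tom} \textsc{J. Tomiyama},
  \emph{On the projection of norm one in $W^*$-algebras},
  Proc. Japan Acad. \textbf{33} (1957), 608--612.

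\bibitem{wood} \textsc{P.\,J. Wood},
  \emph{The operator biprojectivity of the Fourier algebra},
  Canad. J. Math. \textbf{54} (2002), 1100--1120.

\bibitem{woro1} \textsc{S.\,L. Woronowicz},
  \emph{Compact quantum groups}.
  In \emph{Sym\'etries quantiques (Les Houches, 1995)}, 845--884,
  North-Holland, Amsterdam, 1998.

\bibitem{woro2} \textsc{S.\,L. Woronowicz},
  \emph{Compact matrix pseudogroups},
  Comm. Math. Phys. \textbf{111} (1987), 613--665.

\end{thebibliography}
\end{document}
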